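# Exact Theory of Electronic Ferroelectricity in the Falicov-Kimball Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate exactly the spontaneous *d*-*f* polarization of the Falicov-Kimball model at zero temperature, with strictly localized *f*-electrons and no hybridization. On the fully connected lattice with random hopping we obtain it in closed form and find that: (1) the mixed-valent insulator is ferroelectric, (2) the metal is not, and (3) the polarization jumps at the metal-insulator transition. On finite-dimensional lattices with finite-range hopping, we prove that a ferroelectric insulator can occur only for a set of *f*-level energies of Hausdorff dimension zero.

## I. Introduction

In this paper we ask whether the Coulomb interaction alone can polarize the ground state of the Falicov-Kimball (FK) model [1]. Portengen, Östreich, and Sham [2] found such a polarization within the self-consistent mean-field (SCMF) approximation. They also suggested that it could arise from superposing degenerate states of definite *f*-occupation, and left the demonstration open.

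Later work falls into two classes. In the first, the model is changed: Batista [3] showed that ferroelectricity appears when the *f*-electrons can hop. In the second, the *f*-electrons remain localized. Conservation of each *f*-occupation then forbids a spontaneous polarization at positive temperature [4], but this argument does not reach the ground state. Hartree-Fock calculations allowing charge order [5] and numerical work in one dimension [6] found no polarization. On the other hand, the exact susceptibility in infinite dimensions diverges at zero temperature [7]. Such a divergence does not imply a polarization [6]. To our knowledge, neither a nonzero polarization nor a general ground-state obstruction has been established for the original model (see the review [8]).

Our purpose is to supply both. At infinite coordination we prove the suggestion of Ref. [2] and replace the SCMF order parameter by the exact one. In finite dimensions we prove that the ferroelectric insulating phase of Ref. [2] does not exist.

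Section II defines the model and states the results. In Sec. III we determine the valence, and in Sec. IV the coherence of a single *d*-*f* excitation. In Sec. V we derive matching bounds on the polarization. Section VI treats finite-dimensional lattices, and Sec. VII is a summary.

## II. Model

We consider $N$ spinless electrons on $N$ sites, with Hamiltonian $H=H_0-EX$, where

$$H_0=\sum_{x,y}T_{xy}d_x^\dagger d_y+E_f\sum_x(f_x^\dagger f_x-1)+U\sum_x d_x^\dagger d_xf_x^\dagger f_x,\qquad X=\sum_x(A_x+A_x^\dagger). \tag{1}$$

Here $A_x=d_x^\dagger f_x$, $U>0$, and $E$ is the bias field times the dipole matrix element. The parity operation $f\to-f$ preserves $H_0$ and reverses $X$. Let $P_N(E)=\langle X\rangle/N$ in any ground state of $H$. The spontaneous polarization is

$$P=\lim_{E\downarrow0}\ \limsup_{N\to\infty}P_N(E). \tag{2}$$

The set $Q$ of *f*-holes is conserved by $H_0$. We also write $Q$ for the projector onto these sites. In sector $Q$ there are $|Q|$ free *d*-electrons with one-particle Hamiltonian

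$$h_Q=T+U(1-Q),$$

and the *f*-level contributes the energy $-E_f|Q|$. We decompose a state as $\psi=\sum_Q\psi_Q$, with weights $\nu(Q)=\|\psi_Q\|^2$.

### A. Fully connected lattice

Let $T$ be real symmetric, with independent centered Gaussian entries of variance $t^2(1+\delta_{xy})/N$. This is the standard lattice for the homogeneous dynamical mean-field solution with a semicircular band [9]. Define

$$\rho_*=\frac12\Big(1+\frac{UE_f}{t^2}\Big),\qquad U_c(\rho)=t\big[\rho^{1/3}+(1-\rho)^{1/3}\big]^{3/2}, \tag{3}$$

$$Z(\rho)=\exp\Big[-\sum_{n=1}^\infty\frac1{2n}\Big(\frac tU\Big)^{2n}\sum_{k=0}^n\binom nk^3\rho^k(1-\rho)^{n-k}\Big]. \tag{4}$$

**Result 1.** *For given $U$ and $E_f$, the following holds almost surely. If $0<\rho_*<1$ and $U>U_c(\rho_*)$, the f-occupancy at zero field is $1-\rho_*$ and*

$$P=2\sqrt{\rho_*(1-\rho_*)}\;Z(\rho_*)>0. \tag{5}$$

*The same value is obtained with $\liminf$ in Eq. (2). If $\rho_*\notin(0,1)$, or if $U<U_c(\rho_*)$, then $P=0$.*

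### B. Finite-dimensional lattices

Let $T$ be a fixed translation-invariant hopping of finite range on the torus $(\mathbb Z/L\mathbb Z)^D$. We call the system an *insulator* if it has a charge gap. That is, for all $\mu$ in some interval, minimizing $H_0-\mu(\hat N-N)$ over all electron numbers $\hat N$ gives the same limiting energy per site as fixing $\hat N=N$.

**Result 2.** *For every $D$ and $U$, the set of $E_f$ at which the system is an insulator with $P>0$ has Hausdorff dimension zero. If $U$ exceeds the bandwidth, the system is an insulator for every $E_f$.*

### C. Nearly degenerate states

Let $e_N(E)$ be the ground-state energy per site. We call a sequence of normalized states *nearly degenerate* if $\langle H_0\rangle/N-e_N(0)\to0$.

Since $\|X\|\le N$, a ground state in the field $E$ has $\langle H_0\rangle/N\le e_N(0)+E$. Ground states taken along any sequence $E\to0$, $N\to\infty$ are therefore nearly degenerate. Conversely, a nearly degenerate trial sequence with $\langle X\rangle/N\to p$ gives

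$$e_N(0)-EP_N(E)\le e_N(E)\le e_N(0)-Ep+o(1), \tag{6}$$

so $\liminf P_N(E)\ge p$. To prove Result 1 we must thus find the largest polarization of a nearly degenerate sequence. In Secs. III–V we set $t=1$.

## III. Valence transition

### A. Density of states

At hole density $\rho$, define $\omega(z)$ in the upper half-plane, with $\omega\sim z$ at infinity, by

$$z=\omega+G,\qquad G=\frac\rho\omega+\frac{1-\rho}{\omega-U}. \tag{7}$$

These are the known coherent-potential equations [10,11], and $G$ is the Stieltjes transform of the density of states $m_\rho$. Biane [12] proved that $\omega$ extends continuously to the real axis and that $m_\rho$ has density $\operatorname{Im}\omega/\pi$. He also proved that the range of $\omega$ on the open half-plane is the region

$$\rho/|\omega|^2+(1-\rho)/|\omega-U|^2<1,\qquad \operatorname{Im}\omega>0 .$$

The minimum of the left side over real $\omega\in(0,U)$ is $U_c^2/U^2$. For $0<\rho<1$ the band is therefore split when $U>U_c(\rho)$. When $U<U_c(\rho)$, it is a single interval with positive density inside.

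We use two properties of the random matrix.

(a) Almost surely $\|T\|\le3$ for large $N$, and the following holds *uniformly over all $2^N$ sets $Q$*. At all but $o(N)$ sites $x$, the spectral measure of $h_Q$ at $x$ approaches the measure with Stieltjes transform $1/\omega$ if $x\in Q$, and $1/(\omega-U)$ if $x\notin Q$. Here $\rho=|Q|/N$. The proof is in the Appendix.

(b) Take a deterministic sequence $Q$ with $|Q|/N\to\rho\in(0,1)$, and any $\delta>0$. With probability tending to one, the spectrum of $h_Q$ lies within $\delta$ of the support of $m_\rho$. This follows from the strong asymptotic freeness of Gaussian orthogonal and deterministic matrices [13].

### B. Ground-state energy

By (a), the lowest energy per site in sector $Q$ is $\varepsilon(\rho)-E_f\rho+o(1)$, uniformly in $Q$. Here

$$\varepsilon(\rho)=\max_\mu\Big[\mu\rho-\int_{-3}^\mu n(\lambda)\,d\lambda\Big],$$

and $n$ is the integrated density of states. We show that $\varepsilon$ is strictly convex.

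Differentiating in $z$ and comparing at infinity gives

$$\mathcal L(z)\equiv\int\ln(z-\lambda)\,dm_\rho(\lambda)=\rho\ln\omega+(1-\rho)\ln(\omega-U)+\tfrac12G^2 . \tag{8}$$

We have $n=1-\operatorname{Im}\mathcal L/\pi$. In a gap, $0<\omega<U$, so $n=\rho$ and the Fermi level $\mu$ lies in the gap.

At fixed $z$, Eq. (8) gives $\partial_\rho\mathcal L=\ln\zeta$, where $\zeta=\omega/(\omega-U)$. Hence

$$\varepsilon'(\rho)=\mu+\frac1\pi\operatorname{Im}\int_{-3}^{\mu}\ln\zeta\,dz, \tag{9}$$

along a path in the upper half-plane. The Fermi level is unique unless there is a gap, and Eq. (9) does not depend on its position within a gap. The integrand is locally bounded in $\rho$, so $\varepsilon'$ is continuous on $(0,1)$.

In the insulator we integrate by parts. The path in the $\omega$-plane makes half a turn around $\omega=0$, which gives

$$\varepsilon'(\rho)=\operatorname*{Res}_{\omega=0}\,(\omega+G)\Big(\frac1\omega-\frac1{\omega-U}\Big)=\frac{2\rho-1}U . \tag{10}$$

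In the metal, consider the triangle with vertices $0$, $U$, and $\omega(\mu)$. Let its height be $y$, its base angles $\alpha,\beta$, and its apex angle $\theta=-\operatorname{Im}\ln\zeta(\mu)$. The condition $n(\mu)=\rho$ gives $d\mu/d\rho=(\pi-\theta)/y$. Equation (7) gives

$$\partial_\rho\ln\zeta\,dz=-\Big(\frac1\omega-\frac1{\omega-U}\Big)^2d\omega=d\Big(\frac1\omega+\frac1{\omega-U}-\frac2U\ln\zeta\Big).$$

Differentiating Eq. (9) and using $\pi-\theta=\alpha+\beta$, we obtain

$$\pi\varepsilon''=\frac{2\theta}U+\frac{(\alpha+\beta)^2-\sin^2\alpha-\sin^2\beta}{y}>0 . \tag{11}$$

Thus $\varepsilon(\rho)-E_f\rho$ has a unique minimizer, which we denote by $\rho$ from now on. In any nearly degenerate sequence, the weights $\nu$ concentrate on $|Q|/N\to\rho$.

If $0<\rho_*<1$ and $U>U_c(\rho_*)$, Eq. (10) shows that $\rho=\rho_*$. Conversely, if $0<\rho<1$ and $U\ge U_c(\rho)$, then Eq. (10) and continuity force $\rho=\rho_*$. In the cases where Result 1 asserts $P=0$, the system is therefore metallic or has $\rho\in\{0,1\}$.

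## IV. Built-in coherence

Let $\Phi_Q$ be the ground state in sector $Q$. For $x\notin Q$ we calculate

$$S=\langle\Phi_{Q\cup x}|A_x|\Phi_Q\rangle .$$

Write $h=h_Q$ and $h'=h-U|x\rangle\langle x|$. Suppose that $\mu$ lies in a gap of both, above $|Q|$ levels of $h$ and $|Q|+1$ levels of $h'$.

### A. Product formula

We use the Cauchy-determinant method of the x-ray problem. Closely related product and integral formulas are given in Ref. [14].

Outside the cyclic subspace of $|x\rangle$ the two Fermi seas coincide. Within it, let $h$ have eigenpairs $(a_i,\phi_i)$ and $h'$ have eigenpairs $(b_j,\phi'_j)$. The eigenvalues are simple and interlace strictly. Suppose $m$ of the $a_i$, and hence $m+1$ of the $b_j$, are occupied.

Up to sign, $S$ is the determinant of

$$\langle\phi_j'|\phi_i\rangle=U\phi_j'(x)\phi_i(x)/(a_i-b_j),$$

bordered by the column $\phi_j'(x)$. Cauchy's formula gives

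$$|S|=U^m\prod_i|\phi_i(x)|\prod_j|\phi_j'(x)|\;\frac{\prod_{i<k}|a_i-a_k|\prod_{j<l}|b_j-b_l|}{\prod_{i,j}|a_i-b_j|},$$

with all indices occupied. Now introduce

$$R(z)=\frac{\det(z-h')}{\det(z-h)}=1+U\langle x|(z-h)^{-1}|x\rangle .$$

Its residues give $U\phi_i(x)^2=\prod_j|a_i-b_j|/\prod_{k\ne i}|a_i-a_k|$, where the products include empty levels. The residues of $1/R$ give the same formula for $\phi_j'$, with $a$ and $b$ interchanged. In $S^2$, all factors linking two occupied levels cancel:

$$US^2=\frac{\prod|a_{\rm occ}-b_{\rm emp}|\;\prod|b_{\rm occ}-a_{\rm emp}|}{\prod|a_{\rm occ}-a_{\rm emp}|\;\prod|b_{\rm occ}-b_{\rm emp}|}. \tag{12}$$

In particular, $S\neq0$. By the argument principle,

$$\ln(US^2)=-\frac1{(2\pi i)^2}\oint_{C_-}\oint_{C_+}\ln(z'-z)\,d\ln R(z')\,d\ln R(z), \tag{13}$$

where $z\in C_-$ encircles the levels below $\mu$ and $z'\in C_+$ those above, both counterclockwise.

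### B. Evaluation

Suppose the gap stays open as $N\to\infty$, with $U>U_c(\rho)$. By (a), for all but $o(N)$ sites, $R\to1+U/(\omega-U)=\zeta$ uniformly near fixed contours. The limit of Eq. (13) is real analytic in $U>U_c(\rho)$, so it suffices to evaluate it at large $U$.

Put $u=\zeta(z)$ and $v=1/\zeta(z')$. For large $U$ the contours may be taken as $|u|=|v|=1/3$, and Eq. (7) factorizes:

$$z'-z=\frac{U(1-uv)}{(1-u)(1-v)}\Big[1+\frac{(1-u)(1-v)}{U^2}\Big(\frac\rho u+\frac{1-\rho}v\Big)\Big]. \tag{14}$$

Since $d\ln\zeta(z)=du/u$ and $d\ln\zeta(z')=-dv/v$, Eq. (13) is the constant term in the Laurent expansion of $\ln(z'-z)$. The prefactor in Eq. (14) contributes $\ln U$. To expand the logarithm of the bracket, note that

$$(1-u)^n(1-v)^n\big(\rho/u+(1-\rho)/v\big)^n$$

has constant term $(-1)^n\sum_k\binom nk^3\rho^k(1-\rho)^{n-k}$. We find $|S|\to Z(\rho)$, as defined in Eq. (4).

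The sum over $k$ equals $U_c^{2n}\sum_kp_k^3$, where $p_k$ is the binomial distribution with success probability $\rho^{1/3}/[\rho^{1/3}+(1-\rho)^{1/3}]$. Since $\sum_kp_k^3=O(1/n)$, the series (4) converges for all $U\ge U_c$. By analyticity, $|S|\to Z$ throughout the insulator.

## V. Electronic ferroelectricity

### A. Symmetry-broken state

Let $U>U_c(\rho)$. We superpose the states $\Phi_Q$, which requires that their signs can be chosen to make the amplitudes $S$ positive simultaneously.

For each coupling $U'\ge U$, let $\mu(U')$ be the midpoint of the gap of $m_\rho$. Fix $g>0$ small compared with all these gaps. Call $Q$ *good* if $\big||Q|/N-\rho\big|\le N^{-1/4}$ and, for every $U'\ge U$, the matrix $h_Q(U')$ has $|Q|$ levels below $\mu(U')-g$ and the rest above $\mu(U')+g$.

For large $U'$ the spectral condition follows from $\|T\|\le3$ and Weyl's inequality. On the remaining bounded interval we apply (b) on a fine finite grid of couplings. The levels are 1-Lipschitz in $U'$, so the gap stays open between grid points and the number of levels below it is constant.

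The probability that $Q$ is good depends only on $|Q|$. It therefore tends to one uniformly in the allowed range of $|Q|$. Take $\nu(Q)=\rho^{|Q|}(1-\rho)^{N-|Q|}$. The total weight of the sets that are not good then tends to zero in probability.

For good $Q$, choose $\Phi_Q$ real and continuous in $U'$, with limit $\prod_{x\in Q}A_x|0\rangle$ as $U'\to\infty$. Here $|0\rangle$ is the filled *f*-level. The operators $A_x$ commute, so $S\to1$ in this limit. If $Q$ and $Q\cup x$ are both good, Eq. (12) prevents $S$ from vanishing at any $U'\ge U$. Hence $S>0$.

The state

$$\Psi=\sum_{Q\ \rm good}\sqrt{\nu(Q)}\;\Phi_Q \tag{15}$$

has norm tending to one and is nearly degenerate. Since $\nu(Q\cup x)=\nu(Q)\rho/(1-\rho)$, pairs with a member that is not good have negligible weight. Section IV gives

$$\frac{\langle X\rangle}N=\frac2N\sum_{Q}\sum_{x\notin Q}\sqrt{\nu(Q)\nu(Q\cup x)}\;S\;\longrightarrow\;2\sqrt{\rho(1-\rho)}\,Z ,$$

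where the sum runs over good pairs.

This proves the right inequality of Eq. (6) in probability. The energy $e_N(E)$ is $N^{-1/2}$-Lipschitz in $T$ in the Hilbert-Schmidt norm, so Gaussian concentration makes the inequality almost sure. Thus the polarization is at least the value (5).

### B. Upper bound

We now show that no nearly degenerate sequence $\psi$ does better. The Cauchy-Schwarz inequality gives $\limsup\langle X\rangle/N\le2\sqrt{\rho(1-\rho)}$, which settles $\rho=0,1$. Assume $0<\rho<1$, and let $\mu$ be the Fermi level of $m_\rho$, taken at midgap in the insulator.

Let $K_Q=\sum_j|\lambda_j-\mu|\,n_j$, where $\lambda_j$ are the levels of $h_Q$ and $n_j$ counts electrons above $\mu$ or holes below it. By (a), near degeneracy implies

$$\sum_Q\langle\psi_Q|K_Q|\psi_Q\rangle=o(N).$$

Write $d(\chi)$ for the annihilator of an orbital $\chi$. Let $\varphi$ be a bounded continuous real function vanishing below $\mu+\delta$, and put $\chi_x=\varphi(h_Q)|x\rangle$. Then

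$$\sum_xd^\dagger(\chi_x)d(\chi_x)=\sum_{j:\,\lambda_j>\mu}\varphi(\lambda_j)^2n_j\le\frac{\|\varphi\|_\infty^2}\delta K_Q . \tag{16}$$

If $\varphi$ vanishes above $\mu-\delta$, the same bound holds with $d$ and $d^\dagger$ interchanged.

For $x\notin Q$, orthonormalize the vectors $h_Q^k|x\rangle$ to obtain $e_0=|x\rangle,e_1,\dots$. In this basis $h_Q$ is a Jacobi matrix, and $h_{Q\cup x}$ differs from it only by $-U|e_0\rangle\langle e_0|$. Apply (a) to $Q$ and to $Q\cup x$. Apart from pairs $(Q,x)$ of negligible weight, the matrices converge entrywise to half-line matrices $J$ and $J'$. Their spectral measures at $e_0$, denoted $\sigma$ and $\sigma'$, have transforms $1/(\omega-U)$ and $1/\omega$. Let $\Pi$ and $\Pi'$ be their spectral projectors below $\mu$.

Regard $\psi^0=\psi_Q$ and $\psi^1=\pm\psi_{Q\cup x}$ as vectors in the *d*-electron Fock space. Choose the sign so that $\langle\psi^1|d_x^\dagger|\psi^0\rangle=\langle\psi_{Q\cup x}|A_x|\psi_Q\rangle$. For any polynomial $O$ in the $d(e_k)$ and $d^\dagger(e_k)$, define along a subsequence

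$$w_{ab}(O)=\lim\frac1N\sum_Q\sum_{x\notin Q}\langle\psi^a|O|\psi^b\rangle,\qquad a,b\in\{0,1\}. \tag{17}$$

This is a positive functional on $2\times2$ matrices over the half-line fermion algebra. The Gelfand-Naimark-Segal construction gives vectors $\xi_0,\xi_1$ in a single representation, with

$$w_{ab}(O)=\langle\xi_a|O|\xi_b\rangle,\qquad\|\xi_0\|^2=1-\rho,\qquad\|\xi_1\|^2=\rho .$$

The limiting polarization is $2\operatorname{Re}\langle\xi_1|d^\dagger(e_0)|\xi_0\rangle$.

Approximate $\varphi$ uniformly by polynomials in Eq. (16). The vectors $\varphi(J)e_0$ are dense in the respective spectral subspaces, since $e_0$ is cyclic and $\sigma$ has no atom. It follows that $\xi_0$ has no electrons above $\mu$ and no holes below it. It is therefore a multiple of the Fermi sea $\Omega$ of $J$, and generates its Fock representation.

In the same way $\xi_1$ is a Fermi sea of $J'$. So is its projection onto the Fock space generated by $\xi_0$, because this projection commutes with the algebra. That Fock space contains a Fermi sea $\Omega'$ of $J'$ only if $\Pi-\Pi'$ is Hilbert-Schmidt [15]. Hence the limiting polarization vanishes unless this condition holds, and otherwise

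$$\lim\frac{\langle X\rangle}N\le2\sqrt{\rho(1-\rho)}\;|\langle\Omega'|d^\dagger(e_0)|\Omega\rangle| . \tag{18}$$

*Metal.* From $J-J'=U|e_0\rangle\langle e_0|$ we obtain

$$\|\Pi'(1-\Pi)\|_{\rm HS}^2=U^2\int_{\lambda'<\mu}\int_{\lambda>\mu}\frac{d\sigma(\lambda)\,d\sigma'(\lambda')}{(\lambda-\lambda')^2}.$$

Both densities are continuous and positive at $\mu$, so the integral diverges and $P=0$. This is Anderson's orthogonality catastrophe [16].

*Insulator.* Let $\tilde\Pi$ project onto the span of $e_0$ and the range of $\Pi$. The normalized state $d^\dagger(e_0)\Omega$ is the Fermi sea of $\tilde\Pi$. Its squared overlap with $\Omega'$ is at most the probability that every orbital in the range of $\Pi'$ is filled, namely $\det[1-\Pi'(1-\tilde\Pi)\Pi']$. Since $(1-\tilde\Pi)\Pi=0$,

$$|\langle\Omega'|d^\dagger(e_0)|\Omega\rangle|^2\le\|(1-\Pi)e_0\|^2\det\big[1-(\Pi'-\Pi)(1-\tilde\Pi)(\Pi'-\Pi)\big]. \tag{19}$$

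For a finite good pair, the right side equals $S^2$. Take a sequence of such pairs whose Jacobi matrices converge to $J$ and $J'$. Because they share a gap, the projectors converge strongly. The difference $\Pi'-\Pi$ is a contour integral of rank-one operators and converges in trace norm. The right side of Eq. (19) is therefore $\lim S^2=Z^2$.

Equation (18) now matches the lower bound, which proves Result 1.

## VI. Discussion of finite-dimensional lattices

On the fully connected lattice, exciting a finite density of sites shifts the cost of the next excitation, although no individual site does so appreciably. We prove Result 2 by showing that a finite-dimensional insulator cannot behave in this way.

The lowest grand-canonical energy in sector $Q$ is

$$F_\mu(Q)=\operatorname{tr}\min(h_Q-\mu,0)+(\mu-E_f)|Q| .$$

Suppose $U$ exceeds the bandwidth, and take $\max\operatorname{spec}T<\mu<U+\min\operatorname{spec}T$. Weyl's inequality places exactly $|Q|$ levels below $\mu$, for every $Q$. The system is then an insulator, which is the second assertion of Result 2.

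For the first assertion, fix an interval $I$ with rational endpoints and a smooth probability density $k$ supported in $I$. Define

$$F(Q)=\int k(\mu)F_\mu(Q)\,d\mu=\operatorname{tr}\varphi(h_Q)+(\bar\mu-E_f)|Q| ,$$

where $\varphi$ is smooth and $\bar\mu$ is the mean of $k$. Let $\tilde e(E_f)=\lim\min_QF(Q)/N$. The limit exists by subadditivity, because cutting a bond changes $F$ by a bounded amount. The function $\tilde e$ is concave, with slopes in $[-1,0]$. Thus $\kappa=-\tilde e''$ is a positive measure of mass at most one.

Now let $E_f$ be a value at which $I$ lies inside the charge gap. Averaging $\min_QF_\mu$ over $\mu$ gives $\tilde e(E_f)\ge\lim e_N(0)$. Moreover $H_0\ge F(Q)$ in sector $Q$. The weights of a ground state in the field $E$ therefore satisfy

$$\sum_Q\nu(Q)F(Q)/N\le\tilde e(E_f)+E+o(1). \tag{20}$$

Let $Q^x$ be $Q$ with the occupation of $x$ reversed, and let $c_x(Q)=F(Q^x)-F(Q)$. Up to a constant, $c_x$ is an integral of $\langle x|\varphi'(h)|x\rangle$ over the potential at $x$. On the bounded spectral interval, $\varphi'$ can be approximated by polynomials of degree $n$ with error $O(n^{-j})$, for every $j$. Since the hopping has finite range,

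$$|c_x(Q_1)-c_x(Q_2)|\le C_j\ell^{-j} \tag{21}$$

whenever $Q_1$ and $Q_2$ agree within distance $\ell$ of $x$. The constant does not depend on $E_f$ or $L$.

Let $r(Q)$ be the fraction of sites with $c_x(Q)\le0$. In each pair $(Q,Q^x)$, at least one member has $c_x\le0$. The Cauchy-Schwarz inequality gives

$$P_N(E)\le\frac2N\sum_x\sum_{Q:\,c_x(Q)\le0}\sqrt{\nu(Q)\nu(Q^x)}\le2\Big[\sum_Q\nu(Q)r(Q)\Big]^{1/2}. \tag{22}$$

Given small $s>0$, choose $\ell=\lceil(2C_j/s)^{1/j}\rceil$. Among the sites with $c_x(Q)\le0$ we can select a set $B$ whose sites have equal occupation and mutual distances greater than $\ell$, with

$$|B|\ge\frac{r(Q)N}{2(2\ell+1)^D}.$$

Reverse these sites one at a time to obtain $Q^B$. By Eq. (21), $F(Q^B)\le F(Q)+s|B|/2$, while the number of holes changes by $\pm|B|$.

Use $Q^B$ as a trial configuration at *f*-level $E_f\pm s$, and $Q$ at $E_f\mp s$. Adding the two bounds gives

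$$\tilde e(E_f+s)+\tilde e(E_f-s)\le\frac{2F(Q)}N-\frac{s|B|}{2N}+o(1),$$

uniformly in $Q$. Concavity gives

$$2\tilde e(E_f)-\tilde e(E_f+s)-\tilde e(E_f-s)\le s\,\kappa([E_f-s,E_f+s]).$$

We average over $\nu$, use Eqs. (20) and (22), and let $L\to\infty$ and then $E\downarrow0$. The result is

$$P^2\le16(2\ell+1)^D\,\kappa([E_f-s,E_f+s])\le C\,s^{-D/j}\,\kappa([E_f-s,E_f+s]). \tag{23}$$

Consider the values of $E_f$ with $P\ge p$ whose charge gap contains $I$. Since $\kappa$ has mass at most one, at most $Cp^{-2}s^{-D/j}$ of them can be mutually more than $2s$ apart. This set therefore has Hausdorff dimension at most $D/j$, and $j$ is arbitrary. A countable union over $I$ and $p$ proves Result 2.

## VII. Summary and conclusion

We have calculated the spontaneous polarization of the FK model on the fully connected lattice. The ferroelectric state (15) is a superposition of nearly degenerate states of definite *f*-occupation, as Portengen, Östreich, and Sham anticipated. The exact phase diagram has three regimes:

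1. For $U\le t$ there is no ferroelectricity.
2. For $t<U<2t$ there are two ferroelectric windows, adjacent to the integer-valence states and separated by an unpolarized metal.
3. For $U>2t$ the whole mixed-valent range $|E_f|<t^2/U$ is ferroelectric.

At the valence transition $P$ vanishes as a square root, as in the SCMF theory. At the metal-insulator transition it jumps, because the series (4) still converges at $U_c$. At half-filling, $P$ is zero for $U<2t$ and tends to

$$\exp\Big[-\frac12\sum_{n\ge1}\frac1{n\,8^n}\sum_{k=0}^n\binom nk^3\Big]\approx0.79$$

as $U\downarrow2t$. The SCMF theory instead predicts a polarization at half-filling for every $U>0$.

On finite-dimensional lattices with finite-range hopping, no interval of *f*-level energies supports a ferroelectric insulator. Such a phase requires additional terms in the Hamiltonian, for example the *f*-hopping of Ref. [3].

We have not determined $P$ on the line $U=U_c(\rho_*)$. In finite dimensions our argument does not cover gapless states or the exceptional set of dimension zero. The dynamic optical response of the exact ferroelectric state also remains to be calculated.

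## Appendix

Here we prove property (a). The almost sure bound on $\|T\|$ is standard. Fix $z$ with $\operatorname{Im}z\ge2$, and put $\mathcal G=(z-h_Q)^{-1}$ and $V_x=U(1-Q)_{xx}$.

For any signs $s_x$, the real and imaginary parts of $N^{-1}\sum_xs_x\mathcal G_{xx}$ are $N^{-1/2}$-Lipschitz in $T$ in the Hilbert-Schmidt norm. By Gaussian concentration, each deviates from its mean by more than $\delta$ with probability at most $2e^{-cN^2\delta^2}$. There are only $4^N$ choices of $Q$ and signs. Hence, almost surely,

$$\max_Q\frac1N\sum_x|\mathcal G_{xx}-\mathbb E\mathcal G_{xx}|\to0 .$$

The mean is found as in Ref. [11]. Put $\gamma=N^{-1}\operatorname{tr}\mathcal G$. Gaussian integration by parts in $(z-V_x)\mathcal G_{xx}=1+\sum_yT_{xy}\mathcal G_{yx}$ gives

$$(z-V_x)\,\mathbb E\mathcal G_{xx}=1+\mathbb E[\gamma\,\mathcal G_{xx}]+N^{-1}\mathbb E(\mathcal G^2)_{xx}.$$

The fluctuations of $\gamma$ are $O(1/N)$, so

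$$\mathbb E\mathcal G_{xx}=(z-V_x-\mathbb E\gamma)^{-1}+O(1/N).$$

Averaging over $x$ shows that $\mathbb E\gamma$ solves the fixed-point equation (7) for $G$ up to $O(1/N)$. That equation is a contraction for $\operatorname{Im}z\ge2$. Therefore $\mathbb E\mathcal G_{xx}=(\omega-V_x)^{-1}+O(1/N)$, uniformly in $Q$ and $x$.

The spectral measures have uniformly bounded support. Applying these estimates on a countable dense subset of $\operatorname{Im}z\ge2$ proves (a).

## References

[1] L. M. Falicov and J. C. Kimball, Phys. Rev. Lett. **22**, 997 (1969).

[2] T. Portengen, Th. Östreich, and L. J. Sham, Phys. Rev. B **54**, 17452 (1996).

[3] C. D. Batista, Phys. Rev. Lett. **89**, 166403 (2002).

[4] S. Elitzur, Phys. Rev. D **12**, 3978 (1975); V. Subrahmanyam and M. Barma, J. Phys. C **21**, L19 (1988).

[5] G. Czycholl, Phys. Rev. B **59**, 2642 (1999).

[6] P. Farkašovský, Phys. Rev. B **59**, 9707 (1999); **65**, 081102 (2002).

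[7] V. Zlatić, J. K. Freericks, R. Lemański, and G. Czycholl, Philos. Mag. B **81**, 1443 (2001).

[8] J. K. Freericks and V. Zlatić, Rev. Mod. Phys. **75**, 1333 (2003).

[9] A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[10] B. Velický, S. Kirkpatrick, and H. Ehrenreich, Phys. Rev. **175**, 747 (1968); U. Brandt and C. Mielsch, Z. Phys. B **75**, 365 (1989).

[11] L. A. Pastur, Theor. Math. Phys. **10**, 67 (1972).

[12] P. Biane, Indiana Univ. Math. J. **46**, 705 (1997).

[13] Z. Fan, Y. Sun, and Z. Wang, Ann. Statist. **49**, 1489 (2021); arXiv:1903.09592, Sec. 4.

[14] K. Ohtaka and Y. Tanabe, Rev. Mod. Phys. **62**, 929 (1990); M. Gebert, arXiv:1503.03654 and arXiv:1705.02796.

[15] R. T. Powers and E. Størmer, Commun. Math. Phys. **16**, 1 (1970).

[16] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).
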